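\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\Star}{\mathsf{Star}}
\newcommand{\Link}{\mathsf{Link}}
\newcommand{\Pc}{\mathsf{Pc}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{Stable and Morse subgroups of arbitrary graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}

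\begin{document}
\maketitle

\begin{abstract}
We characterize the stable subgroups and the Morse subgroups of every graph product of finitely generated groups over a finite graph. This removes both hypotheses from the theorem of Balasubramanya, Chesser, Kerr, Mangahas and Trin, and answers their question about finite vertex groups. A subgroup is Morse exactly when it is undistorted, meets each wide parabolic subgroup in a finite or finite index subgroup, and meets the infinite vertex groups with finite link in Morse subgroups. Undistortion can be replaced by finite generation of the intersections with certain link subgroups. Both criteria appear to be new even for right-angled Coxeter groups. We also determine, in terms of the graph and the vertex groups, when a graph product has a hyperbolic space recognizing its stable subgroups, and when all its infinite index Morse subgroups are stable.
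\end{abstract}

\tableofcontents

\section{Introduction}

Let $\G$ be a finite simple graph, with a non-trivial finitely generated group $G_v$ attached to each vertex $v$. The graph product $G=\G\mathcal G$ is obtained from the free product of the $G_v$ by making adjacent vertex groups commute \cite{Green}. Infinite cyclic vertex groups give the right-angled Artin groups (RAAGs), and vertex groups of order two give the right-angled Coxeter groups (RACGs). We make no further assumption on $\G$ or on the $G_v$.

We study two generalizations of the quasiconvex subgroups of a hyperbolic group. A subgroup is \emph{Morse} if quasi-geodesics with endpoints on it stay uniformly close to it \cite{Tran,GenHyp}. The \emph{stable} subgroups of Durham and Taylor \cite{DT} are the Morse subgroups that are also hyperbolic. Koberda, Mangahas and Taylor described the stable subgroups of RAAGs \cite{KMT}, and Balasubramanya, Chesser, Kerr, Mangahas and Trin extended their description as follows.

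\begin{thm}[{\cite[Theorem 1.2]{BCKMT}}]\label{thm:old}
Assume that all vertex groups are infinite and that $\G$ has no isolated vertex. For a finitely generated $H\leq G$, the following are equivalent: $H$ is stable; the orbit maps of $H$ into the contact graph are quasi-isometric embeddings; $H$ has finite intersection with every conjugate of a join subgroup.
\end{thm}

Perlmutter proved the first equivalence independently \cite{Perl}. It is asked in \cite[Question 1.6]{BCKMT} whether there is a similar characterization when finite vertex groups are allowed. Our answer uses the following terms. For an induced subgraph $\Lambda$, let $G_\Lambda$ be the subgroup generated by its vertex groups; the conjugates of these subgroups are \emph{parabolic}.
\begin{itemize}
\item $\Lambda$ is \emph{spherical} if $G_\Lambda$ is finite, that is, if $\Lambda$ is a possibly empty clique with finite vertex groups.
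\item $\Lambda$ is \emph{wide} if it is the join of two non-spherical subgraphs. The conjugates of $G_\Lambda$ are then called wide too. A subgroup is \emph{almost wide-free} if it has finite intersection with every wide parabolic subgroup.
\item A vertex $v$, and its group, are \emph{exposed} if $G_v$ is infinite and $\Link(v)$ is spherical.
\item $H\leq G$ is \emph{link-finitely generated} if $H\cap P$ is finitely generated for every conjugate $P$ of $G_{\Link(\sigma)}$ with $\sigma$ spherical. Since $\Link(\emptyset)=\G$, such an $H$ is finitely generated.
\item The \emph{wide Cayley graph} $\cW(G)$ is the Cayley graph of $G$ with respect to the union of the vertex groups and the $G_\Lambda$ with $\Lambda$ wide. It is always hyperbolic (Proposition~\ref{prop:hyp}).
\end{itemize}

\begin{thm}\label{thm:stable}
Let $G$ be any graph product as above, and let $H\leq G$. Consider the condition
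\begin{itemize}
\item[\rm(S)] $H\cap R$ is stable in $R$ for every conjugate $R$ of an exposed vertex group.
\end{itemize}
The following are equivalent.
\begin{enumerate}
\item $H$ is stable in $G$.
\item $H$ is undistorted and almost wide-free, and satisfies {\rm(S)}.
\item $H$ is link-finitely generated and almost wide-free, and satisfies {\rm(S)}.
\end{enumerate}
If there are no exposed vertices, then {\rm(S)} is vacuous and these are also equivalent to:
\begin{enumerate}
\item[4.] $H$ is finitely generated and its orbit maps into $\cW(G)$ are quasi-isometric embeddings.
\end{enumerate}
\end{thm}

Under the hypotheses of Theorem~\ref{thm:old} there are no exposed vertices, the wide subgraphs are the joins, link-finite generation is just finite generation, and $\cW(G)$ is equivariantly quasi-isometric to the contact graph (Remark~\ref{rem:contact}). So Theorem~\ref{thm:old} is a special case. We deduce Theorem~\ref{thm:stable} from a characterization of all Morse subgroups, which is our main result.

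\begin{thm}\label{thm:morse}
Let $G$ be any graph product as above, and let $H\leq G$. Consider the conditions
\begin{itemize}
\item[\rm(W)] for every wide parabolic subgroup $P$, the group $H\cap P$ is finite or has finite index in $P$;
\item[\rm(M)] $H\cap R$ is Morse in $R$ for every conjugate $R$ of an exposed vertex group.
\end{itemize}
The following are equivalent.
\begin{enumerate}
\item $H$ is Morse in $G$.
\item $H$ is undistorted and satisfies {\rm(W)} and {\rm(M)}.
\item $H$ is link-finitely generated and satisfies {\rm(W)} and {\rm(M)}.
\end{enumerate}
\end{thm}

Without exposed vertices, for instance in a RACG, condition (3) is purely algebraic: it refers only to the intersections of $H$ with parabolic subgroups.

The closest earlier work beyond Theorem~\ref{thm:old} is that of Cashen, Chu and Tao \cite{CCT}. They show that coning off the wide parabolics of a Coxeter group gives a hyperbolic space recognizing stability, and that the stable subgroups are the undistorted, purely loxodromic ones. This is the analogue of a theorem of Bestvina, Bromberg, Kent and Leininger for mapping class groups \cite{BBKL}. For RACGs, the equivalence of (1), (2) and (4) in Theorem~\ref{thm:stable} is therefore known; for (1) and (4) see also \cite{ABD,CDEK}. The Morse property was characterized for parabolic subgroups of Coxeter groups in \cite{Tran,GenHyp,RST,CCT}, and for parabolic subgroups of graph products of finite groups in \cite{GenRigid}. Morse elements of graph products are treated in \cite{CG}. For general subgroups there are geometric criteria, in terms of convex cocompactness \cite{GenHyp} or hierarchical quasiconvexity \cite{RST}, and (W) is an algebraic counterpart of the orthogonal projection dichotomy of \cite{RST}. Theorem~\ref{thm:morse} assumes no convexity. To our knowledge both of its criteria, and criterion (3) of Theorem~\ref{thm:stable}, are new already for RACGs.

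A hyperbolic $G$--space is a \emph{universal recognizing space} if every stable subgroup quasi-isometrically embeds in it by its orbit maps. It is \emph{stability recognizing} if, moreover, no other finitely generated subgroup does. The exposed vertex groups are the only obstruction to the existence of such spaces.

\begin{thm}\label{thm:recog}
A graph product has a universal recognizing space if and only if each of its exposed vertex groups has one. The same holds for stability recognizing spaces.
\end{thm}

We also extend \cite[Theorem 1.4]{BCKMT}, and the right-angled case of the result of \cite{CCT} quoted above.

\begin{cor}\label{cor:lox}
Suppose that no vertex is exposed and no vertex group has an infinite torsion subgroup. Then $H\leq G$ is stable if and only if it is purely loxodromic on $\cW(G)$ and is either undistorted or link-finitely generated.
\end{cor}

Call a subgraph $\Delta$ \emph{wide-complete} if it contains every wide subgraph $\Lambda$ for which $\Lambda\cap\Delta$ is not spherical.

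\begin{thm}\label{thm:index}
Suppose that no infinite vertex group has finite index in $G$. Every infinite index Morse subgroup of $G$ is stable if and only if all exposed vertex groups are hyperbolic and no proper wide-complete subgraph of $\G$ contains a wide subgraph.
\end{thm}

In the excluded case the question is one about a single vertex group. Theorem~\ref{thm:index} contains \cite[Theorem 1.5]{BCKMT}, where $\G$ is connected and the vertex groups are infinite, since every edge is then wide. The case of RACGs is due to Genevois \cite{GenRigid}, and sufficient conditions for other groups are given in \cite{FHMM}.

The conditions in Theorems~\ref{thm:stable} and \ref{thm:morse} cannot be dropped. Conditions (S) and (M) are needed already when $\G$ is a point. Nor is finite generation enough in (2) or (3). The reflection group of the right-angled hyperbolic dodecahedron has no wide subgraph and no exposed vertex, but it virtually fibers \cite{Agol}, and a fiber subgroup is finitely generated and not Morse. This reflection group is stable in itself and has infinite hyperplane stabilizers, so the contact graph cannot replace $\cW(G)$ either.

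On the other hand, suppose that each vertex with finite group has a link that is spherical or lies in a wide subgraph. Then a finitely generated subgroup satisfying (W) is automatically link-finitely generated, so finite generation does suffice. We do not settle the following question, which includes deciding which hyperbolic RACGs are locally quasiconvex.

\begin{ques}
For which graph products is every finitely generated subgroup satisfying {\rm(W)} and {\rm(M)} Morse?
\end{ques}

\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} fixes notation and collects known facts. Section~\ref{sec:proj} develops our main tool, a dichotomy for the projections of a subgroup to parabolic cosets (Corollary~\ref{cor:dich}). Theorem~\ref{thm:morse} is proved in Section~\ref{sec:morse}. There (2)$\Rightarrow$(1) is a divergence argument, and (3)$\Rightarrow$(1) is an induction over amalgams that uses (2)$\Rightarrow$(1) at each step. Section~\ref{sec:stable} proves Theorems~\ref{thm:stable} and \ref{thm:recog}. Sections~\ref{sec:lox} and \ref{sec:index} prove Corollary~\ref{cor:lox} and Theorem~\ref{thm:index}.

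\section{Preliminaries}\label{sec:prelim}

\subsection{Coarse geometry}

We write $\cN_r(A)$ for the closed $r$--neighborhood of $A$. A set $A$ of vertices in a Cayley graph is \emph{Morse} if for all $\lambda,c$ there is $M$ such that every $(\lambda,c)$--quasi-geodesic with endpoints in $A$ lies in $\cN_M(A)$. This property is preserved by quasi-isometries, and by passing to a set at finite Hausdorff distance.

A \emph{$(\lambda,r)$--detour around $A$} is an edge path of length at most $\lambda r$, each of whose vertices $z$ satisfies $r\leq d(z,A)\leq\lambda r$. The next lemma is a form of the divergence characterization of Morse sets \cite{ACGH,Tran}.

\begin{lem}\label{lem:detour}
Let $A$ be a non-empty set of vertices in a locally finite Cayley graph.
\begin{enumerate}
\item[(a)] If $A$ is Morse, $\lambda\geq1$ and $\eta>0$, then for all large $r$ the endpoints $a,b$ of any $(\lambda,r)$--detour satisfy
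\[ d(a,b)\leq d(a,A)+d(b,A)+\eta r. \]
\item[(b)] If the conclusion of (a) holds for $\eta=1$ and every $\lambda$, then $A$ is Morse.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \cite[Theorem 1.4]{ACGH} there is a non-decreasing sublinear function $f$ with the following property: if $d(x,y)\leq d(x,A)$, then nearest points of $A$ to $x$ and to $y$ are at distance at most $f(d(x,A))$. Cutting the detour into at most $2\lambda+1$ pieces of length at most $r$ gives $d(a,b)\leq d(a,A)+d(b,A)+(2\lambda+1)f(\lambda r)$.

(b) By \cite[Lemma III.H.1.11]{BH}, it suffices to fix an integer $\mu\geq1$ and consider edge paths $\beta$ with endpoints in $A$ in which every subpath, from $p$ to $q$ say, has length at most $\mu d(p,q)+\mu$. Let $D$ be the largest distance from a vertex of $\beta$ to $A$, and put $r=\lfloor D/10\mu\rfloor$. Suppose that $r\geq1$ is large enough for the hypothesis to apply with $\lambda=200\mu^2$. Note that $10\mu r\leq D\leq20\mu r$.

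Let $\alpha$ be a maximal subpath that contains a farthest vertex and stays at distance at least $r$ from $A$. Its endpoints are at distance exactly $r$ from $A$, and its length is at least $2(D-r)\geq10\mu r$. Each subpath of $\alpha$ of length at most $10\mu D$ is a $(\lambda,r)$--detour. If $\alpha$ itself is this short, we get $10\mu r\leq3\mu r+\mu$. Otherwise a subpath of length exactly $10\mu D$ gives $10\mu D\leq\mu(2D+r)+\mu$. Both are false, so $D$ is bounded in terms of $\mu$.
\end{proof}

\subsection{Stable and Morse subgroups}

A subgroup is \emph{undistorted} if it is finitely generated and its inclusion is a quasi-isometric embedding. It is \emph{stable} if it is undistorted and any two $(\lambda,c)$--quasi-geodesics with the same endpoints in it are at Hausdorff distance bounded in terms of $\lambda$ and $c$. We use the following known results.

\begin{prop}\label{prop:known}
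Let $H$ be a subgroup of a finitely generated group $G$.
\begin{enumerate}
\item[(a)] If $H$ is Morse, then it is undistorted, and $H\cap P$ is Morse in $P$ for every undistorted $P\leq G$ \emph{\cite[Section 4, Proposition 4.11]{Tran}}.
\item[(b)] $H$ is stable if and only if it is Morse and hyperbolic \emph{\cite[Theorem 4.8]{Tran}}.
\item[(c)] If $G$ is a direct product of two infinite groups and $H$ is Morse, then $H$ is finite or has finite index \emph{\cite[Proposition 6.4]{BCKMT}}.
\end{enumerate}
\end{prop}

We also use standard facts about a finitely generated group acting on a tree \cite{Serre}. It acts cocompactly on some subtree. If the edge stabilizers are finitely generated, so are the vertex stabilizers (see \cite[Lemma 2.5]{BW}). If the edge stabilizers are finite, then the vertex stabilizers are undistorted, and the group is hyperbolic provided they are.

\subsection{Graph products}

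From now on $G$ is a graph product as in the introduction. Let $n=|V(\G)|$, and let $F$ be the largest order of $G_\sigma$ with $\sigma$ spherical. Fix finite symmetric generating sets $S_v$ of the $G_v$, and let $d$ be the word metric of $S=\bigcup S_v$. Unless stated otherwise, paths, geodesics and neighborhoods refer to $d$.

Subgraphs are always induced. The subgraph $\Link(\Lambda)$ is spanned by the vertices adjacent to all of $\Lambda$, and $\Star(\Lambda)=\Lambda\cup\Link(\Lambda)$. A \emph{parabolic coset} is a set $gG_\Lambda$; its stabilizer is $gG_\Lambda g^{-1}$. The following facts are in \cite[Section 3]{AM}.

\begin{itemize}
\item[(P1)] A parabolic subgroup $P=gG_\Lambda g^{-1}$ determines $\Lambda$, its \emph{type}. Every parabolic subgroup contained in $P$ has the form $g'G_\Xi g'^{-1}$ with $\Xi\subseteq\Lambda$ and $g'\in gG_\Lambda$.
\item[(P2)] Intersections of parabolic subgroups are parabolic. So every subset of $G$ lies in a smallest parabolic subgroup, its \emph{parabolic closure}.
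\item[(P3)] The normalizer of $G_\Lambda$ is $G_{\Star(\Lambda)}=G_\Lambda\times G_{\Link(\Lambda)}$.
\end{itemize}

The \emph{rank} of $P$ is the number of vertices of $\Lambda$; proper parabolic subgroups of $P$ have smaller rank. By (P3), the objects
\[ P^\perp=gG_{\Link(\Lambda)}g^{-1},\qquad \cR(P)=gG_{\Star(\Lambda)} \]
depend only on $P$. The stabilizer of $\cR(P)$ is $P\times P^\perp$, which is wide when $P$ and $P^\perp$ are both infinite. Clearly $P\leq P^{\perp\perp}$, and (P1) gives
\begin{equation}\label{eq:nest}
Q\leq P\quad\Longrightarrow\quad P^\perp\leq Q^\perp\ \text{ and }\ \cR(Q)\cap\cR(P)\neq\emptyset .
\end{equation}

Let $\G_0$ be spanned by the non-exposed vertices. All neighbors of an exposed vertex have finite groups. It follows that exposed vertices are pairwise non-adjacent, that every wide subgraph lies in $\G_0$, and that the graph product $G_{\G_0}$ has no exposed vertex of its own. Moreover, $G$ is obtained from $G_{\G_0}$ by amalgamating $G_{\Star(v)}$ along the finite group $G_{\Link(v)}$, for each exposed $v$. We call this the \emph{exposed splitting}.

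\subsection{Associated graphs and hyperplanes}

The \emph{prism Cayley graph} $X$ is the Cayley graph of $G$ with respect to $\bigcup_v G_v\setminus\{1\}$. A \emph{hyperplane} is a class of edges of $X$ under the equivalence relation generated by lying in a common triangle or being opposite in an induced square. Two hyperplanes are \emph{transverse} if they contain the two pairs of opposite sides of such a square. The graph $X$ is quasi-median, and we take the following from \cite[Sections 2 and 8.1]{GenQM}; see also \cite{GM}.

\begin{itemize}
\item[(H1)] Hyperplanes $J$ correspond bijectively to the conjugates $G_J$ of the vertex groups: the edge from $g$ to $gs$, with $s\in G_v$, lies in $J$ exactly when $G_J=gG_vg^{-1}$. We call $v$ the \emph{label} of $J$. The endpoints of the edges of $J$ form its \emph{carrier} $\cR(J)=\cR(G_J)$. Hyperplanes $A$ and $J$ are transverse if and only if $G_A\leq G_J^\perp$; their labels are then adjacent.
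\item[(H2)] The components left after deleting the edges of $J$ are its \emph{sectors}. For $g\in\cR(J)$, the coset $gG_v$ has exactly one vertex in each sector. A path in $X$ is a geodesic of $X$ if and only if it crosses no hyperplane twice.
\item[(H3)] Parabolic cosets are gated in $X$. If $C$ is gated, then $C$ is connected, and every vertex $x$ has a \emph{gate} in $C$ that no hyperplane crossing $C$ separates from $x$. The smallest gated subgraph $\cL(x,y)$ containing $x$ and $y$ is crossed exactly by the hyperplanes separating $x$ from $y$.
\end{itemize}

Let $\Sigma_J$ be the set of sectors of $J$, and $\pi_J\colon G\to\Sigma_J$ the natural map. For $g\in\cR(J)$, the bijection $k\mapsto\pi_J(gk)$ identifies $\Sigma_J$ with the Cayley graph of $(G_v,S_v)$. Another choice of $g$ changes this identification by a left translation. Write $d_J(x,y)$ for the distance from $\pi_J(x)$ to $\pi_J(y)$. Then
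\begin{equation}\label{eq:dist}
d(x,y)=\sum_J d_J(x,y).
\end{equation}
Indeed, an $S$--edge moves exactly one coordinate, and by distance one, which gives $\geq$. Spelling each letter of a geodesic of $X$ in the appropriate $S_v$ gives $\leq$, by (H2).

By \eqref{eq:dist}, a geodesic crosses only hyperplanes separating its endpoints. So parabolic cosets are convex, and parabolic subgroups are undistorted. Also, if $p$ is the gate of $x$ in a parabolic coset $C$, then $d(x,y)=d(x,p)+d(p,y)$ for all $y\in C$.

For a parabolic subgroup $P$, put
\[ \cH(P)=\{J\mid G_J\leq P\},\qquad d_P(x,y)=\sum_{J\in\cH(P)}d_J(x,y). \]
By (P1), $\cH(P)$ is the set of hyperplanes crossing any given coset $C$ with stabilizer $P$. Thus $d_P(x,y)$ is the distance between the gates of $x$ and $y$ in $C$. In particular $d_P\leq F$ if $P$ is finite. The hyperplanes crossing $\cR(P)$ are those of $\cH(P)\cup\cH(P^\perp)$. So the hyperplanes crossing a carrier $\cR(A)$ are $A$ and those transverse to $A$.

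A hyperplane is \emph{exposed} if its label is. For such a $J$ we have $d\leq d_J+F$ on $\cR(J)$.

\begin{rem}\label{rem:contact}
Under the hypotheses of Theorem~\ref{thm:old}, every star is wide, and every element of a join subgroup is a product of two elements of star subgroups. So $\cW(G)$ is equivariantly quasi-isometric to the Cayley graph generated by the star subgroups, and hence to the contact graph \cite[Lemma 2.8]{BCKMT}.
\end{rem}

\section{Parabolic projections}\label{sec:proj}

\subsection{Hyperplane lemmas}

\begin{lem}[Crossing]\label{lem:cross}
Let $A$ be a hyperplane separating $x$ from $x'$, and let $J\neq A$ be another hyperplane.
\begin{enumerate}
\item[(a)] If $J$ is not transverse to $A$, then $\cR(A)$ lies in one of the sectors $\pi_J(x)$, $\pi_J(x')$.
\item[(b)] If $A$ also separates $y$ from $y'$, and $\pi_J(\{x,x'\})\cap\pi_J(\{y,y'\})=\emptyset$, then $J$ is transverse to $A$.
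\end{enumerate}
\end{lem}

\begin{proof}
In (a), $J$ does not cross $\cR(A)$, so $\cR(A)$ lies in a single sector. A geodesic of $X$ from $x$ to $x'$ meets $\cR(A)$, and visits only the sectors $\pi_J(x)$ and $\pi_J(x')$. For (b), apply (a) to both pairs.
\end{proof}

For a set $\cA$ of hyperplanes, let $\Pc(\cA)$ be the parabolic closure of $\bigcup_{A\in\cA}G_A$.

\begin{lem}[Locating a closure]\label{lem:closure}
Let $P=\Pc(\cA)$.
\begin{enumerate}
\item[(a)] A hyperplane transverse to every member of $\cA$ belongs to $\cH(P^\perp)$.
\item[(b)] If every member of $\cA$ separates $x$ from $y$, then the gates of $x$ and $y$ in $\cR(P)$ lie on a geodesic from $x$ to $y$. In particular $d(x,\cR(P))\leq d(x,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $J$ is such a hyperplane, then $G_A\leq G_J^\perp$ for all $A\in\cA$, so $P\leq G_J^\perp$. Hence $G_J\leq G_J^{\perp\perp}\leq P^\perp$.

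(b) Let $x_1,y_1$ be the gates. By \eqref{eq:dist}, it is enough to check for each $J$ that
\[ d_J(x,y)=d_J(x,x_1)+d_J(x_1,y_1)+d_J(y_1,y). \]
If $J$ crosses $\cR(P)$, this follows from (H3). Otherwise $J\notin\cA$, and by (a) some $A\in\cA$ is not transverse to $J$. Since $\cR(A)$ meets $\cR(P)$, Lemma~\ref{lem:cross}(a) shows that $\pi_J(x_1)=\pi_J(y_1)$ is one of $\pi_J(x)$, $\pi_J(y)$.
\end{proof}

\subsection{Cosets near a subgroup}

\begin{lem}[Finitely many orbits]\label{lem:orbits}
Let $H\leq G$ and $r\geq0$. The parabolic cosets meeting $\cN_r(H)$ fall into finitely many $H$--orbits. If $C$ is one of them and $P$ is its stabilizer, then $C\cap\cN_r(H)$ and $H\cap\cN_r(C)$ are finite unions of $(H\cap P)$--orbits. Consequently there is $\rho(r)\geq r$, independent of $C$, such that:
\begin{enumerate}
\item[(a)] if $H\cap P$ is finite, then both sets have cardinality and diameter at most $\rho(r)$;
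\item[(b)] if $H\cap P$ has finite index in $P$, then $C\subseteq\cN_{\rho(r)}(H)$.
\end{enumerate}
Conversely, if $C\subseteq\cN_r(H)$, then $H\cap P$ has finite index in $P$.
\end{lem}

\begin{proof}
The ball $B$ of radius $r$ about $1$ is finite, so it meets finitely many parabolic cosets. This proves the first claim. Fix $b\in B$. If $h,h'\in H$ and $hb,h'b\in C$, then $h'h^{-1}\in H\cap P$. So $\{h\in H\mid hb\in C\}$ is empty or a single coset of $H\cap P$, which proves the second claim. The rest follows because $P$ acts freely and transitively on $C$.
\end{proof}

When $H$ is finitely generated, we fix a finite symmetric generating set $S_H$. We write $\ell_H$ for its word metric, and choose an integer $m\geq1$ with $d\leq m\ell_H$ on $H$. An exposed hyperplane is \emph{active} if $H$ meets at least two of its sectors.

\begin{lem}[Active hyperplanes]\label{lem:active}
Let $H$ be finitely generated. There are finitely many $H$--orbits of active hyperplanes. If $J$ is active, then $\pi_J(H)$ is a finite union of $(H\cap G_J)$--orbits, and
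\[ d(z,H)\leq d_J(z,H)+m+F\qquad\text{for all }z\in\cR(J). \]
\end{lem}

\begin{proof}
Consider a sector of $J$ that meets $H$. Since it does not contain $H$, there are $h\in H$ and $s\in S_H$ with $h$ inside it and $hs$ outside. A geodesic from $h$ to $hs$ leaves the sector at a vertex of $\cR(J)$. Therefore
\[ \pi_J(H)\subseteq\pi_J\big(\cR(J)\cap\cN_m(H)\big). \]
The first two claims now follow from Lemma~\ref{lem:orbits}, because $G_J$ has finite index in the stabilizer of $\cR(J)$. The third follows from $d\leq d_J+F$ on $\cR(J)$.
\end{proof}

\subsection{Sublinear projections}

The next proof adapts the sublinear projection argument of \cite{BBKL}. A descent on the rank of parabolic subgroups is also used in \cite{CCT}. Unlike those papers, we do not assume that $H$ is purely loxodromic, so we must record where a failure of sublinearity takes place.

\begin{prop}\label{prop:sublinear}
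Let $H\leq G$ be finitely generated and $\eps>0$. There is $K\geq1$ such that every parabolic subgroup $P$ satisfies at least one of the following.
\begin{enumerate}
\item[(a)] $P$ contains an infinite parabolic subgroup $Q$ such that $\cR(Q)$ meets $\cN_K(H)$ and $H\cap(Q\times Q^\perp)$ is infinite.
\item[(b)] $d_P(x,y)\leq\eps\,\ell_H(x,y)+K$ for all $x,y\in H$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove the statement for all $\eps$ and all $P$ of rank at most $k$, by induction on $k\leq n$. The case $k=0$ is trivial. Let $K'$ be the constant for rank at most $k-1$ and $\eps/2$, and set
\[ t=\lceil2K'/\eps\rceil,\qquad K=\max\{K',\,F,\,(\rho(mt)+1)mt\}. \]
Finite $P$ satisfy (b). So let $P$ be infinite of rank at most $k$, and suppose that (a) fails. Then every proper parabolic subgroup of $P$ satisfies (b) with constants $\eps/2$ and $K'$.

Given $x,y\in H$, mark points $x=x_0,x_1,\dots,x_q$ at intervals of length $t$ along an $\ell_H$--geodesic from $x$ to $y$, with $\ell_H(x_q,y)<t$. Let $P_i\leq P$ be the parabolic closure of the set of hyperplanes in $\cH(P)$ that separate $x_i$ from $x_{i+1}$. If $P_i\neq P$, then
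\[ d_P(x_i,x_{i+1})=d_{P_i}(x_i,x_{i+1})\leq\eps t/2+K'\leq\eps t. \]
If $P_i=P$, then $d(x_i,\cR(P))\leq mt$ by Lemma~\ref{lem:closure}(b). In that case $H\cap(P\times P^\perp)$ is finite, since (a) fails for $Q=P$. By Lemma~\ref{lem:orbits}(a), there are therefore at most $\rho(mt)$ indices with $P_i=P$. Each of these pieces, and the final piece from $x_q$ to $y$, has $d_P$--length at most $mt$. Summing gives (b).
\end{proof}

\begin{cor}[Dichotomy]\label{cor:dich}
Let $H\leq G$ be finitely generated and satisfy {\rm(W)}, and let $\eps>0$. There is $K$ such that, for every parabolic subgroup $P$ with $P^\perp$ infinite, either
\[ \cR(P)\subseteq\cN_K(H),\qquad\text{or}\qquad d_P(x,y)\leq\eps\,\ell_H(x,y)+K\ \text{ for all }x,y\in H. \]
\end{cor}

\begin{proof}
Let $K_0$ be the constant of Proposition~\ref{prop:sublinear}, and take $K=\rho(\rho(K_0))$. Suppose that $P$ satisfies (a). As $Q^\perp\geq P^\perp$ is infinite, $Q\times Q^\perp$ is wide. By (W), $H$ meets it in a finite index subgroup, so $\cR(Q)\subseteq\cN_{\rho(K_0)}(H)$ and $H\cap Q$ is infinite. The group $P\times P^\perp$ is also wide, and it contains $Q$. So $H$ meets it in a finite index subgroup too. By \eqref{eq:nest}, $\cR(P)$ meets $\cR(Q)$, and Lemma~\ref{lem:orbits}(b) gives $\cR(P)\subseteq\cN_K(H)$.
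\end{proof}

\section{Proof of Theorem \ref{thm:morse}}\label{sec:morse}

\subsection{Undistorted subgroups satisfying (W) and (M) are Morse}

\begin{prop}\label{prop:main}
If $H\leq G$ is undistorted and satisfies {\rm(W)} and {\rm(M)}, then $H$ is Morse.
\end{prop}

\begin{proof}
We use Lemma~\ref{lem:detour}(b). Fix $\lambda\geq1$. Let $\alpha$ be a $(\lambda,r)$--detour around $H$ from $a$ to $b$, and let $a',b'\in H$ be nearest points to $a,b$. Suppose that
\begin{equation}\label{eq:bad}
d(a,b)>d(a,a')+d(b,b')+r.
\end{equation}
We show that this is impossible when $r$ is large. All constants below depend only on $G$, $H$ and $\lambda$.

\smallskip\noindent\emph{Step 1: discarding the exposed hyperplanes.}
Let $\cE$ be the set of active hyperplanes separating $a$ from $b$, and let $J\in\cE$. After deleting repetitions, $\pi_J\circ\alpha$ is a non-constant edge path in $\Sigma_J$. Each of its vertices is the image of a vertex of $\alpha\cap\cR(J)$. By Lemma~\ref{lem:active}, the path stays at distance at least $r-m-F\geq r/2$ from $\pi_J(H)$. Since $d_J\leq d$, it is a $(2\lambda,r/2)$--detour around $\pi_J(H)$. In particular $d_J(a,a')\geq r/2$. As $d(a,a')\leq\lambda r$, formula \eqref{eq:dist} gives $|\cE|\leq2\lambda$.

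By (M) and Lemma~\ref{lem:active}, $\pi_J(H)$ is Morse in $\Sigma_J$, and up to isometry there are finitely many pairs $(\Sigma_J,\pi_J(H))$ with $J$ active. So for large $r$, Lemma~\ref{lem:detour}(a) gives
\[ d_J(a,b)\leq d_J(a,a')+d_J(b,b')+\frac r{4\lambda}\qquad(J\in\cE). \]
For every other $J$ separating $a$ from $b$, we use $d_J(a,b)\leq d_J(a,a')+d_J(b,b')+d_J(a',b')$. The last term vanishes if $J$ is exposed, since $J$ is then not active. Let $\cA_0$ be the set of non-exposed hyperplanes separating $a$ from $b$. Summing these inequalities and comparing with \eqref{eq:bad}, we obtain
\[ \sum_{J\in\cA_0}d_J(a',b')>r/2. \]

\smallskip\noindent\emph{Step 2: passing to short pieces.}
We have $d(a',b')\leq3\lambda r$, and $H$ is undistorted, so $\ell_H(a',b')$ is at most a constant times $r$. Hence there is a constant $N$ such that, for large $r$, we can cut $\alpha$ into at most $N$ pieces of length at most $r/4$, and an $\ell_H$--geodesic from $a'$ to $b'$ into at most $N$ pieces of $\ell_H$--length at most $r/4m$.

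Each $J\in\cA_0$ separates the endpoints of some piece of $\alpha$. Also, $d_J(a',b')$ is at most the sum of the $d_J$--distances between the endpoints of the pieces of the geodesic. Put $\delta=1/(4N^2)$. By the pigeonhole principle there are a piece of $\alpha$, with endpoints $x,x'$, and a piece of the geodesic, with endpoints $y,y'\in H$, such that
\[ \sum_{J\in\cA}d_J(y,y')\geq2\delta r, \]
where $\cA$ is the set of non-exposed hyperplanes separating both $x$ from $x'$ and $y$ from $y'$. Note that $d(x,x')\leq r/4$, $d(y,y')\leq r/4$ and $d(x,y)\geq r$.

\smallskip\noindent\emph{Step 3: finding a parabolic subgroup.}
Let $\cB$ be the set of hyperplanes $J$ with $\pi_J(\{x,x'\})\cap\pi_J(\{y,y'\})=\emptyset$. If $J\notin\cB$, then $d_J(x,y)\leq d_J(x,x')+d_J(y,y')$. So by \eqref{eq:dist},
\begin{equation}\label{eq:B}
\sum_{J\in\cB}d_J(x,y)\geq r/2.
\end{equation}
By Lemma~\ref{lem:cross}(b), each $B\in\cB$ is transverse to each $A\in\cA\setminus\{B\}$. In particular the members of $\cA\cap\cB$ have distinct labels, so there are at most $n$ of them.

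We claim that, for large $r$, there is $\cA'\subseteq\cA$ such that $P=\Pc(\cA')$ satisfies
\[ d_P(y,y')\geq\delta r/n\qquad\text{and}\qquad P^\perp\text{ is infinite}. \]
Suppose first that $\sum_{J\in\cA\setminus\cB}d_J(y,y')\geq\delta r$, and take $\cA'=\cA\setminus\cB$. Lemma~\ref{lem:closure}(a) gives $\cB\subseteq\cH(P^\perp)$. By \eqref{eq:B}, $d_{P^\perp}(x,y)\geq r/2>F$, so $P^\perp$ is infinite. Otherwise some $A\in\cA\cap\cB$ has $d_A(y,y')\geq\delta r/n>F$, and we take $\cA'=\{A\}$. Then $P=G_A$ is infinite. Since $A$ is not exposed, $P^\perp$ is infinite as well.

\smallskip\noindent\emph{Step 4: the contradiction.}
Let $K$ be given by Corollary~\ref{cor:dich} for $\eps=\delta/n$. For large $r$,
\[ d_P(y,y')\geq\eps r>\eps r/4+K\geq\eps\,\ell_H(y,y')+K, \]
so $\cR(P)\subseteq\cN_K(H)$. Every member of $\cA'$ separates $x$ from $x'$, so $d(x,\cR(P))\leq r/4$ by Lemma~\ref{lem:closure}(b). Thus $r\leq d(x,H)\leq r/4+K$, which fails for large $r$.
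\end{proof}

\subsection{From finite generation to undistortion}

Deducing quasiconvexity from the intersections with the pieces of a splitting is a familiar strategy for hyperbolic and relatively hyperbolic groups; see \cite{BW}. Here gates take the place of hyperbolicity.

\begin{prop}\label{prop:split}
Let $u,v$ be distinct non-adjacent vertices of $\G$, and let $H\leq G$ be finitely generated. Suppose that $H\cap P$ is Morse in $P$ for every conjugate $P$ of $G_{\G-u}$ or $G_{\G-v}$. Then $H$ is undistorted.
\end{prop}

\begin{proof}
The group $G$ is the amalgam of $G_{\G-u}$ and $G_{\G-v}$ over $G_{\G-\{u,v\}}$. We regard the vertices and edges of its Bass--Serre tree as parabolic cosets. The edge cosets partition $G$, and any two elements at distance one lie in a common vertex coset.

Let $V$ be a vertex coset meeting $\cN_m(H)$, with stabilizer $P$. By Lemma~\ref{lem:orbits}, the sets $V\cap\cN_m(H)$ and $H\cap\cN_m(V)$ are finite unions of $(H\cap P)$--orbits. The first is therefore Morse in the convex set $V$. Also $H\cap P$ is undistorted in $P$, and hence in $G$. There are finitely many $H$--orbits of such cosets, so there are constants $c\geq m$ and $c'$ with the following properties, for all vertex cosets $V$ and edge cosets $E$ meeting $\cN_m(H)$.
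\begin{enumerate}
\item[(i)] Geodesics with endpoints in $V\cap\cN_m(H)$ lie in $\cN_c(H)$.
\item[(ii)] $\ell_H\leq c\,d$ on $H\cap\cN_m(V)$.
\item[(iii)] Every point of $E\cap\cN_c(H)$ is within $c'$ of $E\cap\cN_m(H)$.
\end{enumerate}
Property (iii) holds because both sets are non-empty finite unions of orbits of the stabilizer of $E$ in $H$.

Let $h\in H$. Let $E_0,\dots,E_k$ be the edges of the segment of the tree whose first edge contains $1$ and whose last edge contains $h$. Every path from $E_{i-1}$ to $h$ meets $E_i$. So $k\leq d(1,h)$. Moreover each $E_i$ meets $\cN_m(H)$, because $1$ and $h$ are joined by a path in $\cN_m(H)$.

We define $z_i\in E_i\cap\cN_m(H)$ inductively, starting from $z_0=1$. Let $p_i$ be the gate of $z_{i-1}$ in $E_i$. It lies on a geodesic from $z_{i-1}$ to a point of $E_i\cap\cN_m(H)$, and both ends of this geodesic lie in one vertex coset. By (i), $p_i\in\cN_c(H)$. By (iii), we can choose $z_i$ within $c'$ of $p_i$.

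A geodesic from $z_{i-1}$ to $h$ meets $E_i$, so $d(z_{i-1},h)=d(z_{i-1},p_i)+d(p_i,h)$. Hence
\[ d(z_{i-1},z_i)\leq d(z_{i-1},h)-d(z_i,h)+2c'. \]
With $z_{k+1}=h$, summing gives $\sum_{i=1}^{k+1}d(z_{i-1},z_i)\leq d(1,h)+2c'k$. Choose $h_i\in H$ within $m$ of $z_i$, with $h_0=1$ and $h_{k+1}=h$. Consecutive $z_i$ share a vertex coset, so (ii) gives
\[ \ell_H(1,h)\leq\sum_{i=1}^{k+1}\ell_H(h_{i-1},h_i)\leq c\big(d(1,h)+2c'k+2m(k+1)\big). \]
As $k\leq d(1,h)$, this bound is linear in $d(1,h)$.
\end{proof}

\begin{lem}\label{lem:allfg}
If $H$ is link-finitely generated and satisfies {\rm(W)}, then $H\cap P$ is finitely generated for every parabolic subgroup $P$.
\end{lem}

\begin{proof}
Call $\Lambda$ \emph{good} if every conjugate of $G_\Lambda$ meets $H$ in a finitely generated subgroup. The link of every clique $\sigma$ is good. This is the hypothesis if $\sigma$ is spherical, and it is obvious if $\Link(\sigma)$ is spherical. In the remaining case $\Star(\sigma)$ is wide. By (W), $H$ then meets each conjugate of $G_{\Link(\sigma)}$ in a finite or finite index subgroup.

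Next, if $v\in\Lambda$ and both $\Lambda$ and $\Lambda\cap\Link(v)$ are good, then $\Lambda-v$ is good. Indeed, $G_\Lambda$ is the amalgam of $G_{\Lambda-v}$ and $G_{\Lambda\cap\Star(v)}$ over $G_{\Lambda\cap\Link(v)}$. For each $g$, the finitely generated group $g^{-1}Hg\cap G_\Lambda$ acts on the Bass--Serre tree with finitely generated edge stabilizers. So its vertex stabilizers are finitely generated.

We now show, by induction on $|U|$, that $\Link(\sigma)-U$ is good for every clique $\sigma$ and every set $U$ of vertices. Write $U=U'\sqcup\{v\}$ and $\Lambda=\Link(\sigma)-U'$. If $v\notin\Lambda$, there is nothing to prove. Otherwise $\sigma\cup\{v\}$ is a clique, and $\Lambda\cap\Link(v)=\Link(\sigma\cup\{v\})-U'$ is good, so the previous paragraph applies. Taking $\sigma=\emptyset$ shows that all subgraphs are good.
\end{proof}

\subsection{The three conditions are equivalent}

\begin{proof}[Proof of Theorem~\ref{thm:morse}]
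If $H$ is Morse, then by Proposition~\ref{prop:known}(a) it is undistorted, and it meets each parabolic subgroup in a Morse, hence finitely generated, subgroup. This gives (M) and link-finite generation, and Proposition~\ref{prop:known}(c) gives (W). So (1) implies (2) and (3). Proposition~\ref{prop:main} is (2)$\Rightarrow$(1).

Assume (3). For every hyperplane $J$, the group $H\cap G_J$ is Morse in $G_J$. This is (M) if $J$ is exposed, and it is trivial if $G_J$ is finite. Otherwise $G_J\times G_J^\perp$ is wide, and it follows from (W).

We show by induction on rank that $H\cap P$ is Morse in $P$ for every parabolic subgroup $P$. Suppose that the type of $P$ is a clique. Then $P$ is finite, or has some $G_J$ as a finite index subgroup, or is wide, and the claim holds in each case. Suppose that the type is not a clique, and regard $P$ as a graph product. The subgroup $H\cap P$ is finitely generated by Lemma~\ref{lem:allfg}. By induction and Proposition~\ref{prop:split}, it is undistorted in $P$. It satisfies (W) in $P$, because wide parabolic subgroups of $P$ are wide in $G$. It satisfies (M) in $P$ by the previous paragraph. So it is Morse in $P$ by Proposition~\ref{prop:main}. The case $P=G$ is (1).
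\end{proof}

\section{Proofs of Theorems \ref{thm:stable} and \ref{thm:recog}}\label{sec:stable}

\subsection{The wide Cayley graph is hyperbolic}

Write $\hat d$ for the metric of $\cW(G)$. Cone-offs of this kind are studied in \cite{GenQM,GenHyp,ABD,CCT}; we give a direct proof of what we need.

\begin{prop}\label{prop:hyp}
The graph $\cW(G)$ is hyperbolic.
\end{prop}

\begin{proof}
By \cite[Proposition 3.1]{Bow}, it suffices to find a constant $D$ and connected subgraphs $\cL(x,y)\ni x,y$ with two properties: $\cL(x,y)$ has diameter at most $D$ when $\hat d(x,y)\leq1$, and $\cL(x,y)$ always lies in the $D$--neighborhood of $\cL(x,z)\cup\cL(y,z)$. We use the gated hulls of (H3), with $D=n$. The first property holds because parabolic cosets are gated.

Let $p\in\cL(x,y)$, and let $p_1,p_2$ be its gates in $\cL(x,z)$ and $\cL(y,z)$. Suppose that $A$ separates $p$ from $p_1$. Then $A$ does not cross $\cL(x,z)$, so $\pi_A(x)=\pi_A(z)\neq\pi_A(p)$. Thus $A$ crosses $\cL(x,y)$, so $\pi_A(y)\neq\pi_A(x)$. In other words,
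\[ \pi_A(\{x,z\})\cap\pi_A(\{y,p\})=\emptyset. \]
Symmetrically, if $B$ separates $p$ from $p_2$, then $\pi_B(y)=\pi_B(z)$ differs from both $\pi_B(p)$ and $\pi_B(x)$. So $B$ separates $x$ from $z$ and $y$ from $p$, and in particular $B\neq A$. By Lemma~\ref{lem:cross}(b), $A$ and $B$ are transverse.

Let $\Lambda_i$ be spanned by the labels of the hyperplanes separating $p$ from $p_i$, so that $p^{-1}p_i\in G_{\Lambda_i}$. We have shown that every vertex of $\Lambda_1$ is adjacent to every vertex of $\Lambda_2$. If neither is spherical, their union is wide and $\hat d(p,p_1)\leq1$. If $\Lambda_i$ is spherical, then it is a clique and $\hat d(p,p_i)\leq n$.
\end{proof}

\subsection{Almost wide-free Morse subgroups are stable}

\begin{lem}[Bounded projections]\label{lem:bounded}
Let $H$ be Morse and almost wide-free. There is $N$ such that $d_P(x,y)\leq N$ for all $x,y\in H$, whenever the parabolic subgroup $P$ is finite, wide, or conjugate to a non-exposed vertex group.
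\end{lem}

\begin{proof}
Finite $P$ satisfy $d_P\leq F$, and for a wide $P=P_1\times P_2$ we have $d_P=d_{P_1}+d_{P_2}$ with each $P_i^\perp$ infinite. So it is enough to bound $d_P(x,y)$ when $P^\perp$ is infinite.

Let $Q\leq P$ be the parabolic closure of the set of hyperplanes of $\cH(P)$ separating $x$ from $y$. Then $d_P(x,y)=d_Q(x,y)$, and we may assume that $Q$ is infinite. So $Q\times Q^\perp$ is wide, and its intersection with $H$ is finite. Choose $M$ such that geodesics with endpoints in $H$ lie in $\cN_M(H)$. By Lemma~\ref{lem:closure}(b), the gates $x_1,y_1$ of $x,y$ in $\cR(Q)$ lie in $\cN_M(H)$. By Lemma~\ref{lem:orbits}(a), $d_Q(x,y)\leq d(x_1,y_1)\leq\rho(M)$.
\end{proof}

\begin{cor}\label{cor:qi}
Suppose that there are no exposed vertices, and that $H$ is Morse and almost wide-free. Then the orbit maps of $H$ into $\cW(G)$ are quasi-isometric embeddings. In particular $H$ is hyperbolic.
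\end{cor}

\begin{proof}
Let $x,y\in H$, and let $x=z_0,\dots,z_k=y$ be a geodesic in $\cW(G)$. The points $z_{i-1},z_i$ lie in a parabolic coset whose stabilizer $P_i$ is wide or conjugate to a vertex group. Every hyperplane separating $x$ from $y$ belongs to some $\cH(P_i)$. So
\[ \hat d(x,y)\leq d(x,y)\leq\sum_i d_{P_i}(x,y)\leq N\hat d(x,y). \]
Since $H$ is undistorted, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Assume (1). Then $H$ is Morse and hyperbolic, so it is undistorted and link-finitely generated by Theorem~\ref{thm:morse}. For each parabolic subgroup $P$, the group $H\cap P$ is Morse in $P$. It is thus undistorted in $G$, hence in $H$, and so it is hyperbolic. This gives (S). A product of two infinite groups is not hyperbolic, so (W) now shows that $H$ is almost wide-free. This proves (2) and (3).

Assume (2) or (3). By Theorem~\ref{thm:morse}, $H$ is Morse, and it remains to show that $H$ is hyperbolic. It acts on the Bass--Serre tree of the exposed splitting with finite edge stabilizers, and there are two kinds of vertex stabilizer. A stabilizer $H\cap gG_{\G_0}g^{-1}$ is Morse and almost wide-free in $gG_{\G_0}g^{-1}$, so it is hyperbolic by Corollary~\ref{cor:qi}. A stabilizer $H\cap(G_J\times G_J^\perp)$, with $J$ exposed, contains $H\cap G_J$ with finite index, so it is hyperbolic by (S). Hence $H$ is hyperbolic, which proves (1).

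Finally, suppose that there are no exposed vertices. Corollary~\ref{cor:qi} shows that the first three conditions imply (4). Conversely, (4) implies (2), because $\hat d\leq d$ and wide parabolic subgroups have bounded orbits in $\cW(G)$.
\end{proof}

\subsection{Recognizing spaces}

\begin{proof}[Proof of Theorem~\ref{thm:recog}]
Let $v$ be exposed. By (P1) and (P2), $G_v$ has trivial intersection with every wide parabolic subgroup, and with every other conjugate of a vertex group. So by Theorem~\ref{thm:stable}, a subgroup of $G_v$ is stable in $G_v$ if and only if it is stable in $G$. A recognizing space of either kind for $G$ is therefore one for $G_v$.

Conversely, let $Y_v$ be a universal recognizing space for each exposed $G_v$. Up to equivariant quasi-isometry we may take $Y_v$ to be a graph, with a base vertex $o_v$. Let $G_{\Star(v)}$ act on $Y_v$ through its projection to $G_v$. Build a graph $Z$ with a $G$--action from the following parts.
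\begin{itemize}
\item For each coset $gG_{\G_0}$, a copy of $\cW(G_{\G_0})$ having this coset as its vertex set.
\item For each exposed $v$ and each coset $gG_{\Link(v)}$, a cone vertex joined to the finitely many elements of the coset.
\item For each exposed $v$, the quotient of $G\times Y_v$ by $(gk,y)\sim(g,ky)$, for $k\in G_{\Star(v)}$. It consists of one copy $Y_J$ of $Y_v$ for each hyperplane $J$ labeled $v$.
\item An edge from the cone vertex of $(v,gG_{\Link(v)})$ to the point $[g,o_v]$.
\end{itemize}
Call the $Y_J$, and the copies of $\cW(G_{\G_0})$ together with their cones, the \emph{pieces} of $Z$. Collapsing the pieces gives the Bass--Serre tree of the exposed splitting. So every edge of the last kind separates $Z$, and the pieces are convex. They are uniformly hyperbolic by Proposition~\ref{prop:hyp}, and therefore $Z$ is hyperbolic.

Let $H$ be stable. For an exposed hyperplane $J$ labeled $v$, define a $G_J$--equivariant map $\Sigma_J\to Y_J$ by $\pi_J(g)\mapsto[g,o_v]$, for $g\in\cR(J)$. By (S), the choice of $Y_v$, and Lemma~\ref{lem:active}, its restriction to $\pi_J(H)$ is a quasi-isometric embedding, with constants independent of $J$.

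Take $x,y\in H$ and a geodesic $\gamma$ between them in $Z$. Let $x=z_0,\dots,z_k=y$ be the elements of $G$ on $\gamma$. The step from $z_{i-1}$ to $z_i$ is an edge in a copy of $\cW(G_{\G_0})$, or passes through a single cone vertex, or passes through one $Y_J$. In the last case $z_{i-1},z_i\in\cR(J)$. In all cases, the non-exposed hyperplanes separating $z_{i-1}$ from $z_i$ lie in $\cH(P_i)$ for a single $P_i$ as in Lemma~\ref{lem:bounded}. Hence
\[ \sum_{J\text{ not exposed}}d_J(x,y)\leq Nk\leq N d_Z(x,y). \]
An exposed hyperplane $J$ can separate $z_{i-1}$ from $z_i$ only if that step passes through $Y_J$, and at most one step does so. If $J$ separates $x$ from $y$, this step has $\pi_J(z_{i-1})=\pi_J(x)$ and $\pi_J(z_i)=\pi_J(y)$. By the previous paragraph, $d_J(x,y)$ is at most a constant times the length of the step. So \eqref{eq:dist} bounds $d(x,y)$ by a constant times $d_Z(x,y)$. As $H$ is undistorted, its orbit maps into $Z$ are quasi-isometric embeddings.

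Now suppose that the $Y_v$ are stability recognizing, and that $H$ is finitely generated with orbit maps into $Z$ that are quasi-isometric embeddings. Then $H$ is undistorted. It is almost wide-free, since wide parabolic subgroups have bounded orbits in $Z$. For exposed $J$, the group $H\cap G_J$ has finite index in a vertex stabilizer for an action of $H$ on a tree with finite edge stabilizers. So it is undistorted in $H$, and it quasi-isometrically embeds in the convex subgraph $Y_J$. It is therefore stable in $G_J$. By Theorem~\ref{thm:stable}, $H$ is stable.
\end{proof}

\section{Purely loxodromic subgroups}\label{sec:lox}

A subgroup is \emph{purely loxodromic} on a hyperbolic space if each of its infinite order elements acts loxodromically.

\begin{lem}\label{lem:torsion}
If no vertex group has an infinite torsion subgroup, then neither does $G$.
\end{lem}

\begin{proof}
Let $T\leq G$ be a torsion subgroup. Choose a finite subset $T_0\subseteq T$ whose parabolic closure $P$ has maximal rank; then $T\leq P$. Suppose that the type of $P$ is not a clique, so that $P$ is an amalgam of two proper parabolic subgroups. A finitely generated torsion group acting on a tree fixes a vertex \cite[Section I.6.5]{Serre}. So $T_0$ lies in a proper parabolic subgroup of $P$, a contradiction. Hence $P$ is a direct product of conjugates of vertex groups, and $T$ has finite image in each factor.
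\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lox}]
Let $H$ be stable. By Theorem~\ref{thm:stable} it is undistorted, link-finitely generated, and quasi-isometrically embedded in $\cW(G)$. Infinite cyclic subgroups of the hyperbolic group $H$ are undistorted, so $H$ is purely loxodromic.

Conversely, no element of a wide parabolic subgroup $P$ is loxodromic. So if $H$ is purely loxodromic, then $H\cap P$ is a torsion group, and it is finite by Lemma~\ref{lem:torsion}. Theorem~\ref{thm:stable} now applies.
\end{proof}

\section{Infinite index Morse subgroups}\label{sec:index}

The two results below reduce Theorem~\ref{thm:index} to parabolic subgroups. For finite vertex groups, compare the square-complete and minsquare subgraphs of \cite{GenRigid}.

\begin{lem}\label{lem:complete}
If $\Delta$ is wide-complete, then $G_\Delta$ is Morse.
\end{lem}

\begin{proof}
The subgroup $G_\Delta$ is undistorted. It satisfies (M), because it meets each conjugate of a vertex group trivially or contains it. By Theorem~\ref{thm:morse}, it remains to check (W).

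First let $Q\leq G_\Delta$ be an infinite parabolic subgroup with $Q^\perp$ infinite. Write $Q=gG_\Xi g^{-1}$ with $g\in G_\Delta$ and $\Xi\subseteq\Delta$. Then $\Star(\Xi)$ is wide and has non-spherical intersection with $\Delta$, so it lies in $\Delta$. Thus $Q^\perp\leq G_\Delta$.

Now let $P=P_1\times P_2$ be wide, with $P_1,P_2$ infinite parabolic subgroups, and suppose that $P\cap G_\Delta$ is infinite. By (P1) and (P2), it is the product of the $P_i\cap G_\Delta$, so we may assume that $Q=P_1\cap G_\Delta$ is infinite. As $P_2\leq Q^\perp$, the previous paragraph gives $P_2\leq G_\Delta$. Applied to $P_2$, it then gives $P_1\leq G_\Delta$.
\end{proof}

\begin{prop}\label{prop:contains}
Let $H$ be a Morse subgroup that is not almost wide-free. Then $H$ contains a finite index subgroup of a conjugate of $G_\Delta$, for some wide-complete $\Delta$ containing a wide subgraph.
\end{prop}

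\begin{proof}
For a wide subgraph $\Lambda$, put
\[ U_\Lambda=\{g\in G\mid H\cap gG_\Lambda g^{-1}\text{ is infinite}\}, \]
so that $U_\Lambda G_\Lambda=U_\Lambda$. Choose $\kappa$ with $\ell_H\leq\kappa d$ on $H$, and let $K$ be given by Corollary~\ref{cor:dich} for $\eps=1/(2\kappa)$.

We claim that $U_\Lambda\subseteq\cN_K(H)$. Let $g\in U_\Lambda$, write $\Lambda$ as a join of non-spherical subgraphs $\Lambda_1,\Lambda_2$, and put $P=gG_{\Lambda_1}g^{-1}$. Then $P^\perp$ is infinite, and $H\cap P$ is infinite by (W). For $h\in H\cap P$, both $g$ and $hg$ lie in $gG_{\Lambda_1}$, so
\[ d_P(1,h)\geq d(g,hg)-2d(1,g)\geq\ell_H(1,h)/\kappa-4d(1,g). \]
Taking $h$ long rules out the second alternative of Corollary~\ref{cor:dich}. So $g\in\cR(P)\subseteq\cN_K(H)$, as claimed.

Among the finitely many sets $U_\Lambda$, choose a non-empty one, $U$, that is maximal under inclusion. Let $\Delta$ be spanned by all the wide $\Lambda$ with $U_\Lambda=U$. Then $UG_\Delta=U$. Hence for every $g\in U$ we have $gG_\Delta\subseteq\cN_K(H)$, and by Lemma~\ref{lem:orbits}, $H$ meets $gG_\Delta g^{-1}$ in a finite index subgroup. If $\Lambda'$ is wide and $\Lambda'\cap\Delta$ is not spherical, it follows that $U\subseteq U_{\Lambda'}$. By maximality $U_{\Lambda'}=U$, so $\Lambda'\subseteq\Delta$. Thus $\Delta$ is wide-complete.
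\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Suppose that the two conditions hold, and let $H$ be Morse but not stable. Morse subgroups of hyperbolic groups are stable, so $H$ satisfies (S). By Theorem~\ref{thm:stable}, it is not almost wide-free. The subgraph $\Delta$ of Proposition~\ref{prop:contains} must be $\G$, so $H$ has finite index.

Conversely, suppose that all infinite index Morse subgroups are stable. An exposed vertex lies in no wide subgraph, so it forms a wide-complete subgraph. Its group is Morse by Lemma~\ref{lem:complete} and has infinite index by assumption, so it is hyperbolic.

Finally, let $\Delta$ be wide-complete and contain a wide subgraph $\Lambda$. The subgroup $G_\Delta$ is Morse and not almost wide-free. So it is not stable, and must have finite index. Suppose that $u\notin\Delta$. Then $G_u$ is finite, since $G_u\cap G_\Delta$ is trivial. Also $u$ is adjacent to every $w\in\Delta$, since otherwise $G_\Delta\cap(G_u*G_w)=G_w$ would have infinite index in $G_u*G_w$. So $\Lambda\cup\{u\}$ is wide, and wide-completeness gives $u\in\Delta$, a contradiction. Hence $\Delta=\G$.
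\end{proof}

\end{document}
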